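\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{{\mathbf C}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\tc}{{\sf TC}}
\newcommand{\cat}{{\sf cat}}
\newcommand{\gen}{{\sf g}}
\newcommand{\cd}{{\rm cd}}
\newcommand{\vv}{{\mathfrak v}}

\begin{document}

\title[A colouring proof of the Costa--Farber bounds]{A colouring proof of the Costa--Farber bounds for topological complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the bounds of Costa and Farber for the topological complexity of a cell complex whose fundamental group has order $2$ or $3$, or cohomological dimension at most $2$. The tool is an explicit colouring of a barycentric subdivision in which every colour spans a graph. For $\pi_1(X)=\Z_2$ it yields $\tc(X)\le 2\dim(X)$ without any cohomology.
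\end{abstract}

\maketitle

\section{Introduction}

A robot with configuration space $X$ needs a rule telling it how to move between any two configurations. Such a rule can seldom be continuous everywhere, and Farber's topological complexity \cite{F1} counts the continuous pieces that are needed.

The \emph{genus} $\gen(p)$ of a fibration $p:E\to B$ is the least number of open sets which cover $B$ and over each of which $p$ has a section \cite{Schw}. The topological complexity $\tc(X)$ is the genus of
$$PX\to X\times X,\qquad \gamma\mapsto(\gamma(0),\gamma(1)),$$
where $PX$ is the space of paths in $X$. The Lusternik--Schnirelmann category $\cat(X)$ is the genus of the fibration over $X$ formed by the paths starting at a base point. Both invariants equal $1$ for a point. Throughout, $X$ is a connected cell (that is, CW) complex. By \cite[Theorems 4 and 5]{F1},
\begin{equation}\label{general}
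\tc(X)\le 2\dim(X)+1,\qquad \tc(X)\le 2\,\cat(X)-1.
\end{equation}
Costa and Farber \cite{CF} showed that a small fundamental group improves the first bound. We give new proofs of their three theorems.

\begin{theorem}[\cite{CF}]\label{thm1}
If $X$ has dimension $n$ and $\pi_1(X)=\Z_2$, then $\tc(X)\le 2n$. If in addition $X$ is a closed manifold and the nonzero class $w\in H^1(X;\Z_2)$ satisfies $w^n=0$, then $\tc(X)\le 2n-1$.
\end{theorem}

The first bound is attained by $\mathbf{RP}^n$ when $n$ is a power of $2$, see \cite{FTY}. For the group of order three the answer depends on the dimension.

\begin{theorem}[\cite{CF}]\label{thm2}
{\rm (i)} Let $X$ be finite, of dimension $n$, with $\pi_1(X)=\Z_3$. If $n$ is odd, or if $n=2k$ and some ternary digit of $k$ is $2$, then $\tc(X)\le 2n$.

{\rm (ii)} If $k\ge1$ has no ternary digit $2$, then some finite polyhedron $X$ of dimension $n=2k$ with $\pi_1(X)=\Z_3$ has $\tc(X)=2n+1$.
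\end{theorem}

The proofs in \cite{CF} rest on a criterion: $\tc(X)\le 2n$ exactly when the $2n$-th power of a canonical class $\vv$, with coefficients in the augmentation ideal, is zero. The criterion comes from Schwarz's obstruction theory for the fibrewise join of $2n$ path fibrations. The coefficient modules are then analysed separately for the two groups. The statement on manifolds also uses a theorem of Berstein \cite{Bers}, and part (ii) uses the weights of Farber and Grant \cite{FG}. The later extensions to manifolds with abelian fundamental group \cite{CV,CCGHV} start from the same criterion or its sequential version.

We use none of these results. Their place is taken by Theorem \ref{colour}, whose proof consists of colouring each simplex $\sigma$ by
$$\lfloor(\dim\sigma+\ell(\sigma))/2\rfloor,$$
where $\ell(\sigma)$ is the index of the first set of a given open cover that contains $\sigma$. After that, the first bound of Theorem \ref{thm1} is linear algebra. The second bound and both parts of Theorem \ref{thm2} need only the Euler class of a sum of line bundles. The same colouring gives the third theorem, which in \cite{CF} is deduced from a result of Dranishnikov \cite{Dr1}.

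\begin{theorem}[\cite{CF}]\label{thm3}
Let $X$ be finite, of dimension $n$, and suppose that $c=\cd(\pi_1(X))\le2$. Then $\tc(X)\le n+2c$ for odd $n$, and $\tc(X)\le n+2c+1$ for even $n$.
\end{theorem}

\begin{proof}
For $c=0,1,2$ there is a $K(\pi_1(X),1)$ of dimension at most $0,1,3$ respectively, by the theorems of Stallings--Swan and Eilenberg--Ganea \cite[Chapter VIII]{Br}. Its dimension is thus at most $2c$, and its category at most $2c+1$. The universal covering of $X$ is induced from this space, so it has genus at most $2c+1$. Corollary \ref{cor}(a) below gives $\cat(X)\le\lceil(n+1)/2\rceil+c$. Now apply (\ref{general}).
\end{proof}

The closest earlier result to Theorem \ref{colour} is its special case Corollary \ref{cor}(a). This is a theorem of Dranishnikov \cite{Dr2}, proved there with Kolmogorov--Ostrand multiple covers and the Borel construction. Covers by sets which deform to graphs appear in \cite{Dr2,OS}. Colouring barycentres by dimension is the classical proof of $\cat\le\dim+1$, and adding the indices of two covers is familiar from the product inequality for category. The genus of the covering $q$ used below is, up to normalisation, the invariant $\tc^{\mathcal D}$ of Farber, Grant, Lupton and Oprea, who prove $\tc(X)\le n+\gen(q)$ in \cite{FGLO}. Corollary \ref{cor}(b) halves the second term. We have not found that inequality, or the colouring above, in the literature.

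Motion planning by nonsingular maps was introduced for projective spaces by Farber, Tabachnikov and Yuzvinsky \cite{FTY}. Gonz\'alez \cite{Go} developed the analogue for lens spaces, and Minowa \cite[Corollary 2.6]{Min} uses it to obtain lower bounds without weights. Sections 3 and 4 carry these ideas over to arbitrary complexes. The binomial computation and the example in Section 4 are those of \cite{CF}. Section 5, which is not needed for Theorems \ref{thm1}--\ref{thm3}, recovers the criterion on $\vv$.

\section{A covering criterion for $\tc(X)\le 2\dim(X)$}

By a \emph{graph} we mean a simplicial complex of dimension at most one.

\begin{theorem}\label{colour}
Let $p:E\to B$ be a Hurewicz fibration, where $B$ has the homotopy type of a cell complex of dimension at most $N$. Let $U_0,\dots,U_{r-1}$ be an open cover of $B$ such that every map from a graph to one of the $U_j$ lifts to $E$. Then
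$$\gen(p)\le\lceil (N+r)/2\rceil .$$
\end{theorem}

\begin{proof}
Pulling back along a homotopy equivalence preserves the hypothesis and the genus. So we may take $B$ to be a simplicial complex of dimension at most $N$ \cite[Theorem 2C.5]{Hat}. Subdivide it so that every closed simplex lies in some $U_j$. (For infinite complexes see \cite[Theorem 16.4]{Mun}.)

Let $\ell(\sigma)$ be the least $j$ with $\sigma\subset U_j$, and give the barycentre of $\sigma$ the colour
$$\left\lfloor\frac{\dim\sigma+\ell(\sigma)}{2}\right\rfloor .$$
The numerator lies between $0$ and $N+r-1$, so there are at most $\lceil(N+r)/2\rceil$ colours. If $\sigma$ is a proper face of $\tau$, then $\dim\sigma<\dim\tau$ and $\ell(\sigma)\le\ell(\tau)$. If they also have the same colour, their numerators differ by at most one, and therefore
\begin{equation}\label{edge}
\dim\tau=\dim\sigma+1,\qquad \ell(\tau)=\ell(\sigma).
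\end{equation}

Let $\Gamma_i$ be the full subcomplex of the barycentric subdivision spanned by the vertices of colour $i$. By the first equality in (\ref{edge}), $\Gamma_i$ is a graph. By the second, $\ell$ takes a single value $j$ on the vertices of a component of $\Gamma_i$. That component lies in $U_j$, since the edge corresponding to $\sigma\subset\tau$ lies in $\tau$. Hence $p$ has a section over $\Gamma_i$.

Let $V_i$ be the union of the open stars of the vertices of colour $i$. It deformation retracts onto $\Gamma_i$: shrink the barycentric coordinates of the other colours to zero and normalise. By homotopy lifting, $p$ has a section over $V_i$. The sets $V_i$ cover $B$.
\end{proof}

Let $G=\pi_1(X)$, let $\tilde X$ be the universal cover, and consider the covering
$$q:Q=(\tilde X\times\tilde X)/G\to X\times X,$$
where $G$ acts diagonally. We write $[x,y]\in Q$ for the orbit of $(x,y)$.

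\begin{corollary}\label{cor}
Let $X$ have dimension $n$.

{\rm (a)} If $\tilde X\to X$ has genus at most $r$, then $\cat(X)\le\lceil(n+r)/2\rceil$.

{\rm (b)} One has $\gen(q)\le\tc(X)\le n+\lceil \gen(q)/2\rceil$. In particular, $\tc(X)\le2n$ if and only if $\gen(q)\le 2n$.
\end{corollary}

\begin{proof}
(a) A map from a graph to $X$ which factors through $\tilde X$ is null-homotopic, so it lifts to the space of based paths. Apply Theorem \ref{colour}.

(b) The path fibration factors through $q$ by $\gamma\mapsto[\tilde\gamma(0),\tilde\gamma(1)]$, where $\tilde\gamma$ is any lift of $\gamma$. This gives the first inequality. The second follows from Theorem \ref{colour} with $N=2n$,\footnote{For infinite $X$, the product $X\times X$ is homotopy equivalent to the product cell complex, by \cite{Mil}.} once we know that $q\circ\phi$ lifts to $PX$ for every map $\phi:\Gamma\to Q$ from a graph.

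For each vertex $v$ choose a path $\gamma_v$ in $\tilde X$ whose pair of ends represents $\phi(v)$. Along an edge from $v$ to $v'$, lift $\phi$ to a pair of paths $\alpha,\beta$ in $\tilde X$. A translate of $\gamma_v$ joins $\alpha(0)$ to $\beta(0)$, and a translate of $\gamma_{v'}$ joins $\alpha(1)$ to $\beta(1)$. These four paths bound a square, because $\tilde X$ is simply connected. The projections of the squares fit together to a map $\Gamma\times[0,1]\to X$, which is the required lift.
\end{proof}

Since $q$ is a local homeomorphism, to prove $\gen(q)\le r$ it suffices to find $r$ open subsets of $Q$ which together meet every fibre and on each of which $q$ is injective.

\section{Proof of Theorem \ref{thm1}}

Let $G=\Z_2$ and $n=\dim(X)$. Then $n\ge 2$, since $G$ is not free. A map $\tilde X\to S^d$ is \emph{odd} if it carries the deck involution to the antipodal map.

\begin{lemma}\label{odd}
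If there is an odd map $u:\tilde X\to S^d$ with $d\ge1$, then $\tc(X)\le n+d$.
\end{lemma}

\begin{proof}
We use a classical nonsingular bilinear map. For $a=(a_0,\dots,a_d)$ and $b=(b_0,\dots,b_d)$ put
$$B_0(a,b)=\sum_i a_ib_i,\qquad B_k(a,b)=\sum_{\substack{i<j\\ i+j=k}}(a_ib_j-a_jb_i),\quad 1\le k\le 2d-1.$$
These $2d$ forms have no common zero on $S^d\times S^d$. Indeed, if $b=\pm a$ then $B_0\ne0$. Otherwise $a,b$ span a plane, and changing its basis multiplies each alternating form $B_k$, $k\ge1$, by a nonzero determinant. In an echelon basis the first nonzero coordinates are $a_i$ and $b_j$ with $i<j$, and then $B_{i+j}(a,b)=a_ib_j\ne0$.

The functions $F_k[x,y]=B_k(u(x),u(y))$ are well defined on $Q$. They have no common zero, and each takes opposite values at the two points of a fibre of $q$. So the $2d$ open sets $\{F_k>0\}$ together meet every fibre, and $q$ is injective on each. Thus $\gen(q)\le 2d$, and Corollary \ref{cor}(b) applies.
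\end{proof}

An odd map $\tilde X\to S^n$ always exists. Construct it skeleton by skeleton: extend over one cell of each pair, using $\pi_i(S^n)=0$ for $i<n$, and over the other cell by symmetry. Lemma \ref{odd} gives $\tc(X)\le 2n$, which is the first statement.

For the second statement, and in the next section, we use the basic properties of the Euler class \cite[\S\S9, 12, 14]{MS}:

\medskip
\noindent{\bf (E)} \emph{A real vector bundle of rank $N\ge2$ over a cell complex of dimension $N$ has a nowhere zero section if and only if its Euler class vanishes. This class has coefficients in the orientation system of the bundle, and reduces modulo $2$ to $w_N$. For a sum of complex line bundles it is the product of their first Chern classes.}
\medskip

Let $X$ be a closed manifold with $w^n=0$. Let $\xi=(\tilde X\times\R)/G$ be the real line bundle with $w_1(\xi)=w$, and let $e\in H^n(X;\mathcal O)$ be the Euler class of the $n$-fold sum $n\xi$, where $\mathcal O$ is its orientation system. The reduction of $e$ modulo $2$ is $w^n=0$, so $e$ is divisible by $2$. The bundle becomes trivial on the double cover $\tilde X$, so $2e=0$ by the transfer. By Poincar\'e duality $H^n(X;\mathcal O)$ is $\Z$ or $\Z_2$, and in either group these two properties force $e=0$.

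Hence $n\xi$ has a section of unit length, which is the same as an odd map $\tilde X\to S^{n-1}$. Lemma \ref{odd} gives $\tc(X)\le 2n-1$. \qed

\section{Proof of Theorem \ref{thm2}}

All finite cyclic groups can be treated at once. Identify $G=\Z_m$, $m\ge 2$, with the group of $m$-th roots of unity. Let $\lambda=(\tilde X\times\C)/G$ be the associated line bundle, and put $a=c_1(\lambda)\in H^2(X;\Z)$. Since $\lambda^{\otimes m}$ is trivial, $ma=0$.

\begin{lemma}\label{cyclic}
Let $X$ be finite, of dimension $n$, with $\pi_1(X)=\Z_m$. Then $\tc(X)\le 2n$ if and only if $(a\times1-1\times a)^n=0$ in $H^{2n}(X\times X;\Z)$.
\end{lemma}

\begin{proof}
The rule $g[x,y]=[gx,y]$ defines an action of $G$ on $Q$ which is free and transitive on each fibre of $q$. Equivariant functions $Q\to\C$ are the functions on $\tilde X\times\tilde X$ with $f(gx,hy)=g\bar hf(x,y)$. These are the sections of ${\rm pr}_1^*\lambda\otimes{\rm pr}_2^*\bar\lambda$, whose first Chern class is $a\times1-1\times a$. By (E) and Corollary \ref{cor}(b), it remains to show that $\gen(q)\le2n$ if and only if there are $n$ equivariant functions $f_1,\dots,f_n:Q\to\C$ with no common zero.

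Suppose that the $f_j$ are given. Consider the sectors
$$S=\{0<\arg z<2\pi/m\},\qquad S'=\{\pi/m<\arg z<3\pi/m\}$$
of $\C\setminus 0$. Every $G$-orbit in $\C\setminus0$ meets their union, and meets each of them at most once. So the $2n$ open sets $f_j^{-1}(S)$, $f_j^{-1}(S')$ together meet every fibre, and $q$ is injective on each.

Conversely, let $s_1,\dots,s_{2n}$ be sections of $q$ over the sets of an open cover $U_1,\dots,U_{2n}$. Define $\chi_i:q^{-1}(U_i)\to G$ by $\chi_i(g\,s_i(z))=g$. Take a partition of unity $\rho_i$ subordinate to the cover and lift it to $Q$. Choose $\zeta\in\C$ with $|\zeta|=1$ and $-\zeta\notin G$, and put
$$f_j=\rho_{2j-1}\chi_{2j-1}+\zeta\rho_{2j}\chi_{2j},\qquad j=1,\dots,n.$$
These functions are equivariant. By the choice of $\zeta$ the two terms cannot cancel, so $f_j$ vanishes only where $\rho_{2j-1}=\rho_{2j}=0$. Thus the $f_j$ have no common zero.
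\end{proof}

Now let $m=3$. Since $a^i=0$ for $2i>n$, the class $(a\times1-1\times a)^n$ is zero for odd $n$, and for $n=2k$ it equals
\begin{equation}\label{binom}
(-1)^k\binom{2k}{k}\,a^k\times a^k .
\end{equation}
By Kummer's theorem, $3$ divides $\binom{2k}{k}$ exactly when the addition $k+k$ in base $3$ has a carry, that is, when some digit of $k$ is $2$. As $3a=0$, this proves (i).

For (ii), let $X$ be the $2k$-skeleton of the lens space $L=S^\infty/\Z_3$, with its usual structure of one cell in each dimension \cite[Example 2.43]{Hat}. The Gysin sequence of $L\to\mathbf{CP}^\infty$ gives $H^*(L;\Z)=\Z[a]/(3a)$. The cellular boundary of the $2k$-cell is three times the $(2k-1)$-cell, so $H^{2k}(X;\Z)=\Z_3$. This group is generated by $a^k$, because restriction from $L$ is injective in degree $2k$. By the K\"unneth theorem, $a^k\times a^k$ has order $3$. If $k$ has no digit $2$, the class (\ref{binom}) is therefore nonzero, and Lemma \ref{cyclic} and (\ref{general}) give $\tc(X)=4k+1$. Finally, replace $X$ by a homotopy equivalent finite polyhedron of the same dimension \cite[Theorem 2C.5]{Hat}. \qed

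\section{The canonical class}

Let $G=\pi_1(X)$ be arbitrary, and let $G\times G$ act on $G$ by $(g,h)x=gxh^{-1}$. Let $I\subset\Z[G]$ be the augmentation ideal. The class $\vv\in H^1(X\times X;I)$ is defined by the crossed homomorphism $(g,h)\mapsto gh^{-1}-1$. Corollary \ref{cor}(b) reduces the criterion of Costa and Farber to Schwarz's argument \cite{Schw} for a covering, where the obstruction cocycle can be written down directly.

\begin{theorem}[\cite{CF}]
If $\dim(X)=n\ge2$, then $\tc(X)\le2n$ if and only if $\vv^{2n}=0$ in $H^{2n}(X\times X;I^{\otimes 2n})$.
\end{theorem}

\begin{proof}
Put $N=2n$, and replace $X\times X$ by a homotopy equivalent simplicial complex $K$ of dimension $N$ with ordered vertices. The covering $q$ is associated with the $(G\times G)$-set $G$. So $\gen(q)\le N$ if and only if $\tilde K$ maps equivariantly to the join $J$ of $N$ copies of $G$: use a partition of unity in one direction and the join coordinates in the other.

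The complex $J$ is $(N-2)$-connected and has dimension $N-1$. Its augmented chain complex is $(\Z[G]\to\Z)^{\otimes N}$, shifted by one degree. Hence $\pi_{N-1}(J)=H_{N-1}(J)$ is the group of top cycles, $I^{\otimes N}$. An equivariant cellular map to $J$ exists on the $(N-1)$-skeleton of $\tilde K$. Let $f_k:C_k(\tilde K)\to C_k(J)$, $k<N$, be its chain map. The only obstruction to an equivariant map $\tilde K\to J$ is the class of the cocycle $f_{N-1}\partial$.

Any other equivariant, augmentation-preserving chain map $f'$ in these degrees gives the same class. Indeed, by freeness and acyclicity there is an equivariant chain homotopy $h$ between $f$ and $f'$ in degrees at most $N-2$. Then $f_{N-1}-f'_{N-1}-h_{N-2}\partial$ takes values in $I^{\otimes N}$, and its coboundary is the difference of the two cocycles.

Choose an equivariant map $\varepsilon$ from the vertices of $\tilde K$ to $G$ sending the base vertex to $1$, and regard it as a $0$-cochain with values in $\Z[G]$. Then $v=\delta\varepsilon$ represents $\vv$. Put $f'_k=(-1)^kv^k\cup\varepsilon$, with values in the chains of the join of the first $k+1$ copies of $G$. Since $v$ has augmentation $0$ and $\varepsilon$ has augmentation $1$, we get $\partial f'_k=v^k$. The Leibniz rule gives $f'_{k-1}\partial=v^k$ as well. So $f'$ is a chain map, and the obstruction is the class of $f'_{N-1}\partial=v^N$. Corollary \ref{cor}(b) finishes the proof.
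\end{proof}

\begin{thebibliography}{CCGHV}

\bibitem[Ber]{Bers} I. Berstein, \emph{On the Lusternik--Schnirelmann category of Grassmannians}, Math. Proc. Cambridge Philos. Soc. 79 (1976), 129--134.

\bibitem[Br]{Br} K. S. Brown, \emph{Cohomology of Groups}, Springer, 1982.

\bibitem[CCGHV]{CCGHV} N. Cadavid-Aguilar, D. Cohen, J. Gonz\'alez, S. Hughes and L. Vandembroucq, \emph{On the higher topological complexity of manifolds with abelian fundamental group}, arXiv:2506.06229.

\bibitem[CV]{CV} D. C. Cohen and L. Vandembroucq, \emph{On the topological complexity of manifolds with abelian fundamental group}, Forum Math. 33 (2021); arXiv:2104.09466.

\bibitem[CF]{CF} A. Costa and M. Farber, \emph{Motion planning in spaces with small fundamental groups}, Commun. Contemp. Math. 12 (2010), 107--119; arXiv:0806.4113.

\bibitem[Dr1]{Dr1} A. Dranishnikov, \emph{On the Lusternik--Schnirelmann category of spaces with $2$-dimensional fundamental group}, Proc. Amer. Math. Soc. 137 (2009); arXiv:0709.4018.

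\bibitem[Dr2]{Dr2} A. Dranishnikov, \emph{An upper bound on the LS category in presence of the fundamental group}, Algebr. Geom. Topol. 19 (2019); arXiv:1806.04475.

\bibitem[Fa]{F1} M. Farber, \emph{Topological complexity of motion planning}, Discrete Comput. Geom. 29 (2003), 211--221.

\bibitem[FG]{FG} M. Farber and M. Grant, \emph{Robot motion planning, weights of cohomology classes, and cohomology operations}, Proc. Amer. Math. Soc. 136 (2008), 3339--3349.

\bibitem[FGLO]{FGLO} M. Farber, M. Grant, G. Lupton and J. Oprea, \emph{An upper bound for topological complexity}, Topology Appl. 255 (2019); arXiv:1807.03994.

\bibitem[FTY]{FTY} M. Farber, S. Tabachnikov and S. Yuzvinsky, \emph{Topological robotics: motion planning in projective spaces}, Int. Math. Res. Not. 2003, no. 34, 1853--1870.

\bibitem[Go]{Go} J. Gonz\'alez, \emph{Topological robotics in lens spaces}, Math. Proc. Cambridge Philos. Soc. 139 (2005), 469--485.

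\bibitem[Ha]{Hat} A. Hatcher, \emph{Algebraic Topology}, Cambridge University Press, 2002.

\bibitem[Mil]{Mil} J. Milnor, \emph{On spaces having the homotopy type of a CW-complex}, Trans. Amer. Math. Soc. 90 (1959), 272--280.

\bibitem[MS]{MS} J. Milnor and J. Stasheff, \emph{Characteristic Classes}, Princeton University Press, 1974.

\bibitem[Min]{Min} Y. Minowa, \emph{A strong lower bound for the topological complexity of lens spaces}, arXiv:2612.15373.

\bibitem[Mu]{Mun} J. R. Munkres, \emph{Elements of Algebraic Topology}, Addison-Wesley, 1984.

\bibitem[OS]{OS} J. Oprea and J. Strom, \emph{Lusternik--Schnirelmann category, complements of skeleta and a theorem of Dranishnikov}, Algebr. Geom. Topol. 10 (2010), 1165--1186.

\bibitem[Sch]{Schw} A. S. Schwarz, \emph{The genus of a fiber space}, Amer. Math. Soc. Transl. (2) 55 (1966), 49--140.

\end{thebibliography}

\end{document}
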